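\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\bp}{\overline\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oX}{\overline{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Local $\overline\partial$-estimates and asymptotically Calabi metrics}
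\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hein, Sun, Viaclovsky and Zhang: an asymptotically Calabi Calabi-Yau manifold is the complement of an anticanonical divisor in a weak Fano manifold, and its metric is a generalized Tian-Yau metric, determined by its class and its asymptotics. All three assertions are deduced from one local $\overline\partial$-lemma at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Tian and Yau \cite{TY} found complete Ricci-flat K\"ahler metrics on Fano manifolds with a smooth anticanonical divisor removed. Hein, Sun, Viaclovsky and Zhang \cite{HSVZ} proved a converse, which recovers the compact manifold from the geometry of the end. This paper gives a simpler proof of their result. We first recall what the end looks like.

\subsection{Calabi ends}
Fix $n\geq 2$. Let $D$ be a connected compact K\"ahler manifold of dimension $n-1$ with a holomorphic volume form $\Omega_D$. Let $(L,h)$ be a hermitian holomorphic line bundle on $D$ whose curvature form $\omega_D\in 2\pi c_1(L)$ is positive and satisfies $\omega_D^{n-1}=\frac12(\ii)^{(n-1)^2}\Omega_D\wedge\overline\Omega_D$. On $\cC\equiv\{\xi\in L: 0<|\xi|_h<1\}$, with its complex structure $I_\cC$, put $t\equiv-\log|\xi|_h^2$. Omitting pullbacks from the notation, we have $\ddb t=\omega_D$. The \emph{Calabi model} is given by
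\begin{align}\label{e:model}
\omega_\cC\equiv\frac{n}{n+1}\ddb\, t^{\frac{n+1}{n}}
=t^{\frac1n}\omega_D+\frac1n t^{\frac1n-1}\ii\,\p t\wedge\bp t,
\qquad
\Omega_\cC\equiv\frac{dw}{w}\wedge\Omega_D,
\end{align}
where $w$ is any local linear fiber coordinate. It satisfies $\omega_\cC^n=\frac12(\ii)^{n^2}\Omega_\cC\wedge\overline\Omega_\cC$.

\begin{definition}\label{d:AC}
Let $(X,I,\omega)$ be a connected K\"ahler manifold with a holomorphic volume form $\Omega$. We call $(X,I,\omega,\Omega)$ \emph{asymptotically Calabi} if a diffeomorphism $\Phi$ identifies the end $\{t>t_0\}$ of a Calabi model with the end of $X$, so that $X\setminus\Phi(\{t>T\})$ is compact for large $T$, and if for some $\delta>0$ and every $k\geq0$,
\begin{align}
\label{e:AC1}
|\nabla^k_{g_\cC}(\Phi^*I-I_\cC)|_{g_\cC}+|\nabla^k_{g_\cC}(\Phi^*\Omega-\Omega_\cC)|_{g_\cC}&=O(e^{-\delta\sqrt t}),\\
\label{e:AC2}
|\nabla^k_{g_\cC}(\Phi^*\omega-\omega_\cC)|_{g_\cC}&=O(e^{-\delta\sqrt t}).
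\end{align}
It is \emph{Calabi-Yau} if $\omega^n$ is a constant multiple of $\Omega\wedge\overline\Omega$. The asymptotics then force $\omega^n=\frac12(\ii)^{n^2}\Omega\wedge\overline\Omega$.
\end{definition}

This is the definition of \cite{HSVZ}, where $t$ is written as $z^n$. A \emph{weak Fano manifold} is a projective manifold with nef and big anticanonical bundle. We prove the following, which is \cite[Theorem 1.2]{HSVZ}.

\begin{theorem}\label{t:main}
Let $(X,I,\omega,\Omega)$ be asymptotically Calabi and Calabi-Yau.
\begin{enumerate}[(i)]
\item There is a weak Fano manifold $\oX$, containing $D$ as a smooth anticanonical divisor with normal bundle $L$, such that $(X,I)\cong\oX\setminus D$. The form $\Omega$ has a simple pole along $D$ with residue $\Omega_D$.
\item The metric $\omega$ is the result of the generalized Tian-Yau construction on $(\oX,D)$ in the class $[\omega]\in H^2(X,\RR)$.
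\item No other metric in $[\omega]$ is Calabi-Yau for $(I,\Omega)$ and satisfies \eqref{e:AC2}.
\end{enumerate}
\end{theorem}

The construction in (ii) is recalled in Section~\ref{s:TY}. There we also prove (iii) in the stronger form of \cite[Theorem 2.11]{HSVZ}, which does not fix the scale of $h$.

The difficulty is that the errors decay only like $e^{-\delta\sqrt{-\log|w|^2}}$. This is too slow for the compactification method of Haskins-Hein-Nordstr\"om \cite{HHN}, recently adapted by Chen-Wei \cite{CW}, which needs a power of $|w|$. The solution in \cite{HSVZ} is global. Holomorphic functions of prescribed growth are built with the help of a Remmert reduction. They embed the end in a projective space, and the image is closed up by the Remmert-Stein theorem and normalized. Projectivity then comes from Moishezon theory and two vanishing theorems of Grauert-Riemenschneider. Parts (ii) and (iii) use a singular Demailly-P\u{a}un criterion, the existence and decay theory of \cite{TY,Hein}, and the solution of a Poisson equation on $X$.

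We need none of these steps. Our observation is that each point at infinity has small Stein punctured neighborhoods, on which $\bp u=\gamma$ can be solved with $u$ decaying whenever $\gamma$ decays (Lemma~\ref{l:dbar}). Applied to the model coordinates, this gives the charts of $\oX$ directly. Applied to a primitive of a decaying $(1,1)$-form, it gives a $\p\bp$-lemma with decay. The latter yields a K\"ahler form on $\oX$ and the Tian-Yau potential of $\omega$, and it reduces uniqueness to the maximum principle. Apart from H\"ormander's estimate on a Stein manifold, we use only textbook elliptic theory and K\"ahler geometry, and no result of \cite{HSVZ}.

Several ideas are borrowed. The use of $L^2$-estimates with the term $-\delta\sqrt t$ in the weight is due to \cite{HSVZ}, as is the boundary computation in Theorem~\ref{t:TY}. Correcting approximate coordinates by $L^2$-estimates is the method of the proof of the Newlander-Nirenberg theorem in \cite[Section 5.7]{Hor}. Local $L^2$ Dolbeault lemmas along a divisor that is already present are classical; see \cite{Fujiki}. Proposition~\ref{p:ddbar} is close to the proof of \cite[Theorem 3.2]{HHN}, where a radial primitive is corrected by solving $\bp$ along holomorphic discs, and the gluing of K\"ahler forms in Proposition~\ref{p:Fano} is of a standard kind, also used in \cite{HSVZ}. For $n\geq3$, Y.~Chen \cite{Chen} has proved uniqueness under a weaker, polynomial closeness assumption, using global $L^2$-estimates and separation of variables. We do not recover that refinement.

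\subsection{The surface case}
Our argument is the same in all dimensions $n\geq2$. For $n=2$ it applies to $\mathrm{ALH}^*$ gravitational instantons, which are asymptotically Calabi up to scale, and compactifies them to weak del Pezzo surfaces. We refer to \cite[Section 3]{HSVZ} for the further consequences of Theorem~\ref{t:main} in this case.

\section{The weak Fano compactification}\label{s:comp}

This section proves part (i) of Theorem~\ref{t:main}. We suppress $\Phi$, and let $\oX\equiv X\sqcup D$ be the compact topological manifold obtained by putting back the zero section of $L$. From now on $\p$, $\bp$ and types of forms refer to $I$, and $d^cf\equiv-\frac12df\circ I$, so that $dd^c=\ddb$. A \emph{punctured neighborhood} of $q\in D$ is a set $V\setminus D$, where $V$ is a neighborhood of $q$ in $\oX$.

Choose holomorphic coordinates $x=(x_1,\dots,x_{n-1})$ on $D$ centered at $q$, and a local holomorphic frame $e$ of $L$ with $|e|_h^2=e^{-\varphi(x)}$. Write $\xi=we(x)$ and
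\begin{align*}
\zeta\equiv\log w\in\CC/2\pi\ii\,\ZZ,\qquad s\equiv-\log|w|^2=t-\varphi(x).
\end{align*}
Let $g_0$ be the Euclidean metric in the coordinates $(x,\zeta)$. Unmarked norms and derivatives are taken with respect to $g_0$. A smooth tensor $P$ on a punctured neighborhood of $q$ is called
\begin{itemize}
\item \emph{tame} at $q$ if $|\nabla^kP|=O(s^{N_k})$ for all $k\geq0$, for some numbers $N_k$;
\item \emph{negligible} at $q$ if $|\nabla^kP|=O(e^{-\delta\sqrt s})$ for all $k\geq 0$, for some $\delta>0$.
\end{itemize}
The bounds are to hold as $s\to\infty$ on a possibly smaller punctured neighborhood, independent of $k$. When no point is mentioned, we mean every point of $D$ near which $P$ is defined. These notions do not depend on $x$ and $e$, since other choices give coordinates of the form $(a(x),\zeta+b(x))$. Derivatives of negligible tensors are negligible, and so are their products with tame tensors.

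By \eqref{e:model}, the metric $g_\cC$ and its inverse are tame, and hence so are its Christoffel symbols. As $D$ is compact, \eqref{e:AC1} and \eqref{e:AC2} therefore say exactly that $I-I_\cC$, $\Omega-\Omega_\cC$ and $\omega-\omega_\cC$ are negligible. In particular,
\begin{align}\label{e:compare}
d^cf-d^c_\cC f\quad\text{and}\quad dd^cf-dd^c_\cC f\quad\text{are negligible for every tame function }f.
\end{align}

We use H\"ormander's estimate in the following form; see \cite[Chapter VIII, Theorems 5.2 and 6.1]{Dem}, applied to the $(n,1)$-form $\gamma\wedge\Omega$. Let $U$ be a complex manifold with a smooth strictly plurisubharmonic exhaustion function and a holomorphic volume form $\Omega$, and put $d\mu\equiv(\ii)^{n^2}\Omega\wedge\overline\Omega$. Let $\psi$ be smooth and strictly plurisubharmonic on $U$, and let $\gamma$ be a smooth $\bp$-closed $(0,1)$-form. Then there is a smooth function $u$ with $\bp u=\gamma$ and
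\begin{align}\label{e:Hor}
\int_U|u|^2e^{-\psi}\,d\mu\leq C_n\int_U|\gamma|^2_{dd^c\psi}\,e^{-\psi}\,d\mu,
\end{align}
provided that the right-hand side is finite.

\begin{lemma}\label{l:dbar}
Let $\gamma$ be a negligible $\bp$-closed $(0,1)$-form on a punctured neighborhood of $q\in D$. Then $\gamma=\bp u$ on a smaller punctured neighborhood, with $u$ negligible.
\end{lemma}

\begin{proof}
Suppose that $|\nabla^k\gamma|=O(e^{-\delta\sqrt s})$ near $q$ for all $k$. For small $\epsilon>0$, set
\begin{align*}
\rho\equiv|x|^2+\frac1s,\qquad\psi\equiv|x|^2-\delta\sqrt s,\qquad U\equiv\{s>0,\ \rho<\epsilon\}.
\end{align*}
Then $U$ is a punctured neighborhood of $q$, on which $|x|^2<\epsilon$ and $s>1/\epsilon$.

Each of the three functions $f=\rho,\ \rho+s,\ \psi$ is tame and has the form $|x|^2+F(s)$, with $F''(s)\geq cs^{-3}$ for $s\geq1$ and some $c>0$. In the model,
\begin{align*}
dd^c_\cC f=\ii\sum_j dx_j\wedge d\bar x_j+F''(s)\ii\,d\zeta\wedge d\bar\zeta .
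\end{align*}
A negligible error is $o(s^{-3})$. So by \eqref{e:compare}, if $\epsilon$ is small, there is $c'>0$ such that
\begin{align}\label{e:psh}
dd^cf(Y,IY)\geq c's^{-3}|Y|^2\quad\text{for all tangent vectors $Y$ to $U$}.
\end{align}
It follows that $\rho+s-\log(\epsilon-\rho)$ is a strictly plurisubharmonic exhaustion of $(U,I)$.

For small $\epsilon$, the measure $d\mu$ is uniformly equivalent to $d\mathrm{Vol}_{g_0}$ on $U$. By \eqref{e:psh},
\begin{align*}
|\gamma|^2_{dd^c\psi}\,e^{-\psi}\leq Cs^3e^{-2\delta\sqrt s}e^{\delta\sqrt s},
\end{align*}
and this is integrable. Thus \eqref{e:Hor} gives a solution of $\bp u=\gamma$ with $\int_U|u|^2e^{\delta\sqrt s}\,d\mathrm{Vol}_{g_0}<\infty$.

Let $r\equiv\sqrt\epsilon/4$. If $|x(p)|<r$ and $s(p)$ is large, then the $g_0$-ball $B=B_r(p)$ lies in $U$, and $\sqrt s$ varies on it by at most $1$. Hence $\|u\|_{L^2(B)}\leq Ce^{-\frac\delta2\sqrt{s(p)}}$. Now take the trace of $\p\bp u=\p\gamma$ with respect to the hermitian metric $g_0+g_0(I\cdot,I\cdot)$. This is an elliptic equation for $u$ on $B$, whose ellipticity and coefficients are controlled in every $C^k$ independently of $p$. Interior estimates give
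\begin{align*}
|\nabla^ku|(p)\leq C_k\big(\|u\|_{L^2(B)}+\|\gamma\|_{C^{k+2}(B)}\big)=O(e^{-\frac\delta2\sqrt{s(p)}})
\end{align*}
for all $k$.
\end{proof}

Our first application of the lemma is to the model coordinates.

\begin{proposition}\label{p:charts}
The complex structure of $X$ extends to $\oX$, with the following properties.
\begin{enumerate}[(a)]
\item $D$, with its given complex structure, is a smooth divisor. The form $\Omega$ has a simple pole along $D$ with residue $\Omega_D$. Thus $S\equiv\Omega^{-1}$ is a section of $K_{\oX}^{-1}$ defining $D$.
\item A smooth function or form on an open subset of $\oX$ is negligible if its pullback to $D$ vanishes.
\item There is an isomorphism $K^{-1}_{\oX}|_D\cong L$. For every smooth hermitian metric $H$ on $K_{\oX}^{-1}$ extending $h$, the function $t_H\equiv-\log|S|_H^2$ differs from $t$ by a negligible function.
\end{enumerate}
\end{proposition}

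\begin{proof}
The forms $\bp x_j$ and $\bp\zeta$ are single-valued and $\bp$-closed. They are negligible because they vanish when $I$ is replaced by $I_\cC$. Lemma~\ref{l:dbar} gives a negligible map $u=(u_1,\dots,u_n)$ near $q$ such that
\begin{align*}
y_j\equiv x_j-u_j\quad(1\leq j\leq n-1),\qquad\eta\equiv we^{-u_n}
\end{align*}
are $I$-holomorphic. They extend continuously to $D$, where $(y,\eta)=(x,0)$.

To see that $(y,\eta)$ is a chart, multiply $u$ by a fixed cutoff function of $x$ which equals $1$ near $x=0$, and by $\chi(s-T)$, where $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For large $T$ we obtain a map $\tilde u$, defined for all $(x,\zeta)\in\CC^n$ and periodic in $\zeta$, with $|d\tilde u|\leq\frac12$. By the contraction principle, $G\equiv\mathrm{id}-\tilde u$ is a diffeomorphism of $\CC^n$. It commutes with $\zeta\mapsto\zeta+2\pi\ii$, so it descends to a diffeomorphism of $\CC^{n-1}\times\CC^*$ in the variables $(x,w)$. Both $G$ and $G^{-1}$ move points by a bounded $g_0$-distance which tends to zero as $s\to\infty$. Hence both extend continuously by the identity on $\{w=0\}$. Near $q$ the resulting homeomorphism is $(y,\eta)$.

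So $(y,\eta)$ maps a neighborhood of $q$ in $\oX$ homeomorphically onto an open subset of $\CC^n$, takes $D$ to $\{\eta=0\}$, and is biholomorphic away from $D$. The transition map between two such charts is continuous, and holomorphic off a hyperplane. By Riemann's extension theorem it is holomorphic. This makes $\oX$ a complex manifold.

(a) Write $\Omega_D=a(x)\,dx_1\wedge\dots\wedge dx_{n-1}$ and $\Omega=f\,\eta^{-1}d\eta\wedge dy_1\wedge\dots\wedge dy_{n-1}$. The function $f$ is holomorphic off $D$. Since $\Omega-\Omega_\cC$ and $u$ are negligible, $f-a(x)\to0$ along $D$. So $f$ extends holomorphically, with $f|_D=a$ nowhere zero.

(b) All derivatives of positive order of $G$ and $G^{-1}$ are bounded, and so is $\log|\eta/w|$. Tameness and negligibility can therefore be tested in the coordinates $(y,\log\eta)$. Since $d\eta=\eta\,d\log\eta$, the coefficients of the given form in these coordinates are smooth functions on $\oX$ that vanish on $D$. Such functions are $O(|\eta|)=O(e^{-s/2})$, and they are preserved by $\p_{y_j}$, $\eta\p_\eta$ and their conjugates.

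(c) If primes denote a second chart, then $\eta/\eta'=w/w'=e'/e$ on $D$. So $(S/\eta)|_D\mapsto e$ defines a global isomorphism $K^{-1}_{\oX}|_D\cong L$. If $H$ extends $h$, then $|S/\eta|_H^2=e^{-\varphi(y)-b}$ with $b$ smooth and $b|_D=0$. Consequently
\begin{align*}
t_H-t=u_n+\bar u_n+\varphi(y)-\varphi(x)+b,
\end{align*}
which is negligible by (b).
\end{proof}

Our second application shows that a negligible $(1,1)$-form becomes smooth on $\oX$ after a negligible change of potential. We write $\beta|_D$ for the pullback of a form $\beta$ to $D$.

\begin{proposition}\label{p:ddbar}
Let $\alpha$ be a negligible closed real $(1,1)$-form on $X$. Then $\alpha$ is exact outside a compact set, and
\begin{align*}
\alpha=\beta+dd^cu,
\end{align*}
where $u\in C^\infty(X,\RR)$ is negligible and $\beta$ is a smooth closed real $(1,1)$-form on $\oX$ with $\beta|_D=0$.
\end{proposition}

\begin{proof}
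Let $Y$ generate the flow $F_r(\xi)=e^{-r}\xi$ on $\cC$. In coordinates, $F_r$ is the translation $\zeta\mapsto\zeta-r$, and it increases $s$ by $2r$. On the end, define
\begin{align*}
\sigma\equiv-\int_0^\infty F_r^*(Y\lrcorner\,\alpha)\,dr.
\end{align*}
This form is negligible because $\int_0^\infty e^{-\delta\sqrt{s+2r}}\,dr=O(\sqrt s\,e^{-\delta\sqrt s})$, and $d\sigma=\alpha$ by Cartan's formula. As $\alpha$ has type $(1,1)$, we have $\bp\sigma^{0,1}=0$.

By Lemma~\ref{l:dbar}, we can cover $D$ by finitely many open sets $V_j\subset\oX$ such that $\sigma^{0,1}=\bp f_j$ on $V_j\setminus D$, with $f_j$ negligible. Then $\alpha=dd^cu_j$ on $V_j\setminus D$, where $u_j\equiv2\Ima f_j$. The function $f_j-f_k$ is holomorphic off $D$ and tends to zero along $D$, so it extends holomorphically. Hence $u_j-u_k$ is smooth on $V_j\cap V_k$ and vanishes on $D$.

Choose $\chi_j\in C^\infty_c(V_j)$ with $\sum\chi_j=1$ near $D$, and let $u\equiv\sum\chi_ju_j$. This function is negligible. Near $D\cap V_k$ we have
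\begin{align*}
\beta\equiv\alpha-dd^cu=dd^c\sum_j\chi_j(u_k-u_j).
\end{align*}
The last sum is smooth on $\oX$ and vanishes on $D$. So $\beta$ extends smoothly, and $\beta|_D=0$.
\end{proof}

Fix any extension $H$ of $h$. For $A\in\RR$, let $v_A$ be a smooth function on $X$ with
\begin{align}\label{e:vA}
v_A=\frac n{n+1}(t_H+A)^{\frac{n+1}n}\quad\text{outside a compact set}.
\end{align}
By Proposition~\ref{p:charts}(c), $v_A-\frac n{n+1}(t+A)^{(n+1)/n}$ is negligible. So by \eqref{e:compare}, $dd^cv_A$ agrees up to a negligible form with the model \eqref{e:model} in which $t$ is replaced by $t+A$. In particular $\omega-dd^cv_0$ is negligible, and Proposition~\ref{p:ddbar} gives
\begin{align}\label{e:decomp}
\omega=\beta+dd^c(v_0+u),\qquad\text{$\beta$ smooth on $\oX$},\quad\beta|_D=0,\quad\text{$u$ negligible}.
\end{align}

\begin{proposition}\label{p:Fano}
$\oX$ is a weak Fano manifold.
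\end{proposition}

\begin{proof}
We first find a curvature form $\theta$ of $K^{-1}_{\oX}$ which is nonnegative everywhere and positive on a neighborhood $W$ of $D$. The curvature form of $H$ is the smooth extension of $dd^ct_H$, and it restricts to $\omega_D>0$ on $D$. At points of $D$, the form $dd^c|S|_H^2$ is a positive multiple of $\ii\,d\eta\wedge d\bar\eta$. So if $C$ is large and $t'\equiv t_H+C|S|_H^2$, then the extension of $dd^ct'$ is positive on $D\cup\{t'\geq T\}$ for some $T$. Let $\kappa$ be a smooth convex function which is constant on $(-\infty,T]$ and is the identity on $[T+2,\infty)$. Then the extension $\theta$ of $dd^c\kappa(t')$ is as required.

Next, let $\chi$ be a smooth function on $\oX$ which vanishes near $D$ and equals $1$ outside a compact set $W'\subset W$. With the notation of \eqref{e:decomp}, consider the smooth closed $(1,1)$-form
\begin{align*}
\beta+dd^c\big(\chi(v_0+u)\big)+C'\theta
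\end{align*}
on $\oX$. Outside $W'$ it equals $\omega+C'\theta>0$. On $W'$ it is positive once $C'$ is large. Thus $\oX$ is K\"ahler.

Let $\tau$ be a holomorphic $2$-form on $\oX$. By \eqref{e:model} we have $|dy_j|^2_\omega=O(t^{-1/n})$, and $d\eta$ is negligible, so $|\tau|^2_\omega\to0$ at infinity. Since $\omega$ is Ricci-flat, the Bochner formula shows that $|\tau|_\omega^2$ is subharmonic on $X$. Hence $\tau=0$. A compact K\"ahler manifold with $h^{2,0}=0$ is projective, by Kodaira's embedding theorem. Finally, $K_{\oX}^{-1}$ is nef because $\theta\geq0$, and it is then big because $\int_{\oX}\theta^n>0$.
\end{proof}

Propositions~\ref{p:charts} and~\ref{p:Fano} together give Theorem~\ref{t:main}(i).

\section{Tian-Yau metrics and uniqueness}\label{s:TY}

We recall the generalized Tian-Yau construction of \cite[Section 2]{HSVZ} on the pair $(\oX,D)$. Its input is a class in $H^2(X,\RR)$ which has a compactly supported representative and is positive on all compact subvarieties. One chooses in this class a \emph{background metric with parameter $A\in\RR$}. By this we mean a K\"ahler form $\omega_0$ on $X$ such that
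\begin{align}\label{e:background}
\omega_0=\beta_0+dd^cv_A\quad\text{outside a compact set},
\end{align}
where $v_A$ is as in \eqref{e:vA}, and $\beta_0$ is a smooth closed real $(1,1)$-form on $\oX$ with $\beta_0|_D=0$. The parameter is fixed by the condition
\begin{align}\label{e:integral}
\int_X\Big(\omega_0^n-\tfrac12(\ii)^{n^2}\Omega\wedge\overline\Omega\Big)=0.
\end{align}
The output is a K\"ahler form $\omega_0+dd^c\phi$ such that
\begin{align}\label{e:MA}
(\omega_0+dd^c\phi)^n=\tfrac12(\ii)^{n^2}\Omega\wedge\overline\Omega,\qquad\text{$\phi$ negligible}.
\end{align}
Since $\omega_0$ and its inverse are tame, the condition on $\phi$ means that $|\nabla^k_{\omega_0}\phi|_{\omega_0}=O(e^{-\delta\sqrt{t_H}})$ for some $\delta>0$ and all $k$. (The construction in \cite{HSVZ} also has an overall scale factor, which is $1$ in our normalization.)

We will not need an existence theorem for \eqref{e:MA}, because the next lemma produces the solution from $\omega$.

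\begin{lemma}\label{l:exact}
Let $\omega'$ be a closed real $(1,1)$-form on $X$ with $[\omega']=[\omega]$, such that $\omega'-dd^cv_A$ is negligible for some $A\in\RR$. Then
\begin{align*}
\omega'-\omega=dd^cf,\qquad\text{where $f-(v_A-v_0)$ is negligible}.
\end{align*}
\end{lemma}

\begin{proof}
The form $\alpha\equiv\omega'-\omega-dd^c(v_A-v_0)$ is negligible and exact on $X$. Write $\alpha=\beta'+dd^cu'$ as in Proposition~\ref{p:ddbar}. Then $[\beta']$ lies in the kernel of $H^2(\oX,\RR)\to H^2(X,\RR)$. By the Gysin sequence and the connectedness of $D$, this kernel is spanned by the class of $D$. That class restricts to $c_1(L)\neq0$ on $D$, whereas $\beta'|_D=0$. Hence $[\beta']=0$.

The $\p\bp$-lemma on the K\"ahler manifold $\oX$ gives $\beta'=dd^cb$ with $b\in C^\infty(\oX,\RR)$. The function $b|_D$ is pluriharmonic, hence constant, and we may take it to be zero. Then $b$ is negligible by Proposition~\ref{p:charts}(b). Put $f\equiv v_A-v_0+u'+b$.
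\end{proof}

\begin{theorem}\label{t:TY}
The class $[\omega]$ is an admissible input, and it contains a background metric with parameter $0$. A background metric $\omega_0\in[\omega]$ satisfies \eqref{e:integral} if and only if its parameter is $0$. In that case $\omega=\omega_0+dd^c\phi$, where $\phi$ solves \eqref{e:MA}.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:ddbar}, $\omega-dd^cv_0$ is exact outside a compact set, and hence so is $\omega$. Thus $[\omega]$ has a compactly supported representative. It is positive on compact subvarieties because $\omega$ is K\"ahler.

Let $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and take $u$ from \eqref{e:decomp}. As $u$ is negligible, the $\omega$-norm of $dd^c(\chi(t-R)u)$ tends to zero uniformly as $R\to\infty$. So for large $R$, the form $\omega-dd^c(\chi(t-R)u)$ is K\"ahler. It equals $\beta+dd^cv_0$ outside a compact set, and is therefore a background metric with parameter $0$.

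Now let $\omega_0\in[\omega]$ be any background metric, with parameter $A$. The form $\beta_0$ in \eqref{e:background} is negligible by Proposition~\ref{p:charts}(b), so $\omega_0-\omega=dd^cf$ with $f$ as in Lemma~\ref{l:exact}. Replacing $t$ by $t+A$ does not change the volume form of \eqref{e:model}. Hence $\omega_0^n-\omega^n$ is negligible, and in particular integrable. Put $a\equiv(R+A)^{1/n}$ and $b\equiv R^{1/n}$. Up to negligible errors, the forms $d^cf$, $\omega_0$ and $\omega$ pull back to $(a-b)\,d^c_\cC t$, $a\omega_D$ and $b\omega_D$ on $\{t=R\}$. By Stokes' theorem,
\begin{align*}
\int_X(\omega_0^n-\omega^n)
&=\lim_{R\to\infty}\int_{t=R}d^cf\wedge\sum_{k=0}^{n-1}\omega_0^k\wedge\omega^{n-1-k}\\
&=\lim_{R\to\infty}(a^n-b^n)\int_{t=R}d^c_\cC t\wedge\omega_D^{n-1}
=2\pi A\int_D\omega_D^{n-1}.
\end{align*}
So \eqref{e:integral} holds exactly when $A=0$. In that case $f$ is negligible, and $\phi\equiv-f$ solves \eqref{e:MA}.
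\end{proof}

\begin{theorem}\label{t:unique}
Let $\omega'$ be a K\"ahler form on $(X,I)$ with $(\omega')^n=\omega^n$ and $[\omega']=[\omega]$. If $\omega'-dd^cv_A$ is negligible for some $A\in\RR$, then $\omega'=\omega$.
\end{theorem}

\begin{proof}
Write $\omega'-\omega=dd^cf$ as in Lemma~\ref{l:exact}. Then
\begin{align*}
dd^cf\wedge\sum_{k=0}^{n-1}(\omega')^k\wedge\omega^{n-1-k}=0,
\end{align*}
which is a linear elliptic equation for $f$ with no zeroth order term. At infinity we have $f=At^{1/n}+o(1)$, so $f$ tends to $0$, to $+\infty$ or to $-\infty$. In each case $f$ attains a maximum or a minimum on $X$. By the strong maximum principle it is constant.
\end{proof}

Every output of the construction in the class $[\omega]$ satisfies the hypotheses of Theorem~\ref{t:unique}. Together with Theorem~\ref{t:TY}, this shows that the construction in this class has exactly one output, namely $\omega$, whichever extension $H$ and background metric are chosen. This is part (ii) of Theorem~\ref{t:main}. Finally, if $\omega'\in[\omega]$ is Calabi-Yau for $(I,\Omega)$ and satisfies \eqref{e:AC2}, then $(\omega')^n=\omega^n$ and $\omega'-dd^cv_0$ is negligible. So part (iii) is the case $A=0$ of Theorem~\ref{t:unique}, and the proof of Theorem~\ref{t:main} is complete.

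\end{document}
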